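# Reachability in Vector Addition Systems with States of Geometric Dimension Four is EXPSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Tan recently showed that reachability is in EXPSPACE for binary vector addition systems with states whose cycle effects span at most four dimensions. The best known lower bound was PSPACE, which holds already when they span one. We close the gap by proving EXPSPACE-hardness, even when the effects of all transitions lie in one four-dimensional space. The main step forces a doubly exponential counter value without spending a dimension on checking it.

## 1 Introduction

The *geometric dimension* of a vector addition system with states (VASS) is the dimension of the space spanned by the effects of its cycles. Comparing it with the number of counters, Czerwiński et al. [1] write that it "may in fact be a more adequate parameter for measuring the complexity of VASS reachability problems". It is the quantity on which the decomposition algorithms recurse [6, 9].

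For numbers given in binary, the following is known at the low end:

- In geometric dimensions 1 and 2, reachability is PSPACE-complete, by Zheng [11].
- A recent preprint of Wang and Tan [10] extends this to geometric dimension 3, and gives membership in EXPSPACE for geometric dimension 4.
- Czerwiński and Orlikowski [3] proved EXPSPACE-hardness with six counters. For geometric dimension 4, we know of no lower bound above PSPACE.

We prove that the problem is EXPSPACE-hard in geometric dimension 4. The proof is self-contained, and only the matching upper bound relies on [10]. The number of counters in our instances grows with the input, so the case of exactly four counters remains open.

The result has several points of interest:

- It locates the jump from PSPACE to EXPSPACE exactly. Four counters were known to force doubly exponential shortest runs [2], but long runs alone do not give hardness.
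- It completes a comparison raised in [1]. If dimension 4 is required only of each strongly connected component separately, the problem is TOWER-complete [1, 10].
- Reductions such as those in [3] first prepare large numbers and then use them to simulate zero tests, with a controlling counter that certifies the preparation. Our simulation occupies all four dimensions, so none is left for that purpose. We construct a preparation that needs no certificate, using an identity between numbers of the form $2^{F_n}$, where $F_n$ is a Fibonacci number.

Section 2 fixes notation and Section 3 collects lemmas. Section 4 builds the reduction in four steps, and Section 5 draws the consequences for VASS.

## 2 Base Camp

**Vector Addition Systems.** A $d$-VASS is a finite automaton whose transitions are labelled by vectors in $\mathbb Z^d$. The *effect* of a path is the sum of its labels. The reachability problem asks, for given $\mathbf s,\mathbf t\in\mathbb N^d$, whether some accepted word leads from $\mathbf s$ to $\mathbf t$ with all intermediate points in $\mathbb N^d$. Numbers are written in binary, and $d$ is part of the input.

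**Programs.** We use four variables $u,x,z,y$, in this order, and also write $c_1,c_2,c_3$ for $u,x,z$. A *program* is a finite automaton with labels in $\mathbb Q^4$, often given as a regular expression. For example, $[u-1,y+1]$ denotes the label $(-1,0,0,1)$. We put
$$\tau=u+x+z,\qquad p=y-3\tau,\qquad \Phi=p+\tau^2,$$
and call $\tau$ the *total*.

**Guards and Runs.** A program may come with finitely many *guards*, which are linear forms on $\mathbb Q^4$. A point is *permitted* if its coordinates and the values of all guards are non-negative. A *run* follows an accepted word and visits only permitted points.

The permitted points form a convex cone. Hence repeating one label visits only permitted points as soon as the first and last points are permitted.

**Clocked Machines.** A *clocked machine* is a finite automaton that acts on non-negative integer counters $c_1,c_2,c_3$ by two kinds of instruction:

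- a *transfer* adds an integer vector whose entries sum to zero;
- a *test* $Z_i^j$, where $i\neq j$, requires $c_i=0$ and then adds 1 to $c_j$.

The machine *accepts at $H$* if some accepted sequence of instructions can be executed from $(0,0,2)$ and ends with total $H$. The total acts as a clock that counts the tests.

**Parameters.** Let $F_0=0$, $F_1=1$, $F_{n+1}=F_n+F_{n-1}$ and $X_n=2^{F_n}$, so that $X_{n+1}=X_{n-1}X_n$. Throughout, $m\ge7$ and $m\equiv1\pmod 6$. Then $m$ and $F_m$ are odd, and we put
$$\kappa=\frac{F_m+1}{2},\qquad H=2^\kappa,\qquad T=2X_m-3=H^2-3 .$$
The number $\kappa\geq 7$ has $O(m)$ bits. The numbers $H$ and $T$ are never written in a program.

## 3 Roping Up

We need six lemmas. The first shows that guards cost counters but no dimensions.

**Lemma 1.** *Given a program with guards and a permitted point $\mathbf t$, one can compute in polynomial time a VASS reachability instance that is positive iff the program has a run from $\mathbf 0$ to $\mathbf t$. The labels of the VASS span at most four dimensions.*

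*Proof.* Map each point to the list of its coordinates and guard values. This map is linear and injective, and a point is permitted iff its image is non-negative. Apply it to the labels and to $\mathbf t$, and multiply by a common denominator. ∎

The next two lemmas adapt known gadgets. The first combines a four-loop zero test (cf. Lasota [8]) with the quadratic pairs of Czerwiński and Orlikowski [3]. For $\{i,a,b\}=\{1,2,3\}$, let $\mathsf{Test}_i^j$ be the program
$$
\begin{aligned}
&[c_a-1,\,c_i+1,\,y-1]^*\;[c_b-1,\,c_a+1,\,y-1]^*\\
&[c_a-1,\,c_b+1,\,y-1]^*\;[c_i-1,\,c_a+1,\,y-1]^*\;[c_j+1,\,y+2].
\end{aligned}
$$

**Lemma 2.** *Every label of $\mathsf{Test}_i^j$ decreases $p$. Every run of it ends with $\Phi$ at least as large as it started. If $\Phi$ is unchanged, then the run starts with $c_i=0$ and acts on $c_1,c_2,c_3$ as $Z_i^j$ does.*

*Conversely, from non-negative integers $c_1,c_2,c_3$ with $c_i=0$, some accepted word keeps these three non-negative, acts as $Z_i^j$ and preserves $\Phi$.*

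*Proof.* Each label changes $p$ by $-1$. Let the four loops be repeated $n_1,\dots,n_4$ times. In terms of the initial values,
$$n_1\le c_a,\qquad n_2\le c_b,\qquad n_3\le c_a-n_1+n_2,\qquad n_4\le c_i+n_1 .$$
So $n_1+n_2\le\tau-c_i$ and $n_3+n_4\le\tau$. The change in $\Phi$ is
$$2\tau-(n_1+n_2+n_3+n_4)\ \ge\ c_i .$$
It is zero exactly when $c_i=0$ and $(n_1,n_2,n_3,n_4)=(c_a,c_b,c_b,c_a)$. In that case the loops restore $c_1,c_2,c_3$. ∎

The second gadget reverses the weak doubling of Hopcroft and Pansiot [7]. Let $\mathsf{Cap}$ be
$$[u-1,z+1]^*\,[x-1,z+1]^*\,\big([z-2,x+1,y-3]^*\,[x-1,z+1]^*\,[u+1,y+3]\big)^* .$$

**Lemma 3.** *Every label of $\mathsf{Cap}$ preserves $p$. A run of it that ends with $(u,x,z)=(\kappa,0,1)$ starts with $\tau\le H$. Conversely, from non-negative integers $u,x,z$ with total $H$, some accepted word keeps these three non-negative and leads to $(\kappa,0,1)$.*

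*Proof.* The first claim is immediate, and the first two loops preserve $\tau$. Each of the $k$ repetitions of the outer loop adds 1 to $u$ and leaves at least half of $x+z$. Hence $k\le\kappa$, and the initial total is at most $(\kappa-k)+2^k\le2^\kappa$. For the converse, gather everything in $z$ and halve it exactly $\kappa$ times. ∎

We now come to the arithmetic behind the construction. The $X_n$ are the partial quotients of a continued fraction studied by Davison [4]. The identity below is related to its convergents, but can be checked directly.

Put $d_m=0$ and $d_{m+1}=1/(X_m-1)$, and for $n=m-1,\dots,1$ put
$$d_n=\frac{1+d_{n+2}}{X_{n-1}\,(X_n+1+d_{n+2})}.$$
The odd and even terms are defined independently of each other, yet they end in a relation with small coefficients.

**Lemma 4.** *We have $0<d_n<\frac12$ for all $n\ne m$, and $d_2=\dfrac{1-2d_1}{1+2d_1}$.*

*Proof.* The bounds follow by downward induction, since $X_n\ge2$ for $n\geq 1$. Define
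$$R(A,B;d,e)=1-(AB+A-1)\,d-(B-1)\,e-(A+B-1)\,de .$$
If $d=\dfrac{1+f}{A(B+1+f)}$, then
$$
\begin{aligned}
A(B+1+f)\,R(A,B;d,e)
&=A(B+1+f)\big(1-(B-1)e\big)-(1+f)\big(AB+A-1+(A+B-1)e\big)\\
&=1-(AB^2+B-1)\,e-(AB-1)\,f-(AB+B-1)\,ef\\
&=R(B,AB;e,f).
\end{aligned}
$$
So $R_n=R(X_{n-1},X_n;d_n,d_{n+1})$ is a positive multiple of $R_{n+1}$ for $1\le n<m$. Since $R_m=0$, we get
$$0=R_1=1-2d_1-d_2-2d_1d_2 .\qquad∎$$

A *schedule* is a sequence of rationals $r_0,\dots,r_M$, together with steps that produce each from its predecessor. There are four kinds of step:

- *affine:* $r\mapsto2r$, $r\mapsto r+1$ or $r\mapsto r-1$;
- *bend:* $r\mapsto r/(1-r)$, allowed if $|r|<1$;
- *shrink by $k\in\mathbb N$:* $r\mapsto2^{-k}r$, allowed if $r<0$;
- *stretch by $k\in\mathbb N$:* $r\mapsto2^{k}r$, allowed if $r>0$.

The sign conditions reflect that a VASS cannot be forced to repeat a loop. In particular, a tiny positive number cannot be obtained by shrinking. Lemma 4 provides another way.

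**Lemma 5.** *There is a schedule with $M=4m$ steps from $r_0=0$ to $r_M=1/(X_m-1)$ in which every $k$ is less than $F_m$. Its list of steps is computable in time polynomial in $m$.*

*Proof.* Start from $0=-d_m$. For $n=m-2,m-4,\dots,1$, subtract 1, shrink by $F_n$, bend, and shrink by $F_{n-1}$. With $d=d_{n+2}$, this gives
$$-d\ \mapsto\ -(1+d)\ \mapsto\ -\frac{1+d}{X_n}\ \mapsto\ -\frac{1+d}{X_n+1+d}\ \mapsto\ -d_n .$$

Next double, bend, double, and add 1. This takes $-d_1$ to $(1-2d_1)/(1+2d_1)=d_2$.

Finally, for $n=2,4,\dots,m-1$, stretch by $F_{n-1}$, bend, stretch by $F_n$, and subtract 1. Again with $d=d_{n+2}$, this gives
$$d_n\ \mapsto\ \frac{1+d}{X_n+1+d}\ \mapsto\ \frac{1+d}{X_n}\ \mapsto\ 1+d\ \mapsto\ d .$$
We end at $d_{m+1}$. All side conditions follow from the bounds in Lemma 4. ∎

The last lemma compares two words by looking at one number. Fix an integer $\beta\ge3$, put $D=\beta^2$, and designate a letter $\#\in\{1,\dots,\beta-1\}$. A word over $\{1,\dots,\beta-1\}$ is *proper* if $\#$ occurs at its end and nowhere else. An integer $h$ *shows* a word $\delta_0\cdots\delta_{j-1}$ of base-$D$ digits if $h\equiv\sum_i\delta_iD^i\pmod{D^j}$.

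**Lemma 6.** *Let $w,w',v,v'$ be proper words with $|v|=|v'|$. Suppose that $h$ shows $w$, that $h'$ shows $w'$, and that $\beta h'-h$ shows the word with letters $\beta v'_i-v_i$. Then $v=w$ and $v'=w'$.*

*Proof.* The map $(a,b)\mapsto\beta b-a$ is injective on $\{1,\dots,\beta-1\}^2$ and has values in $\{1,\dots,D-1\}$. Let $j$ be the least of the four lengths. Comparing digits modulo $D^j$ gives $v_i=w_i$ and $v'_i=w'_i$ for all $i<j$.

One of the four words has $\#$ at position $j-1$, so $v$ or $v'$ does. As $|v|=|v'|$, both do, and therefore so do $w$ and $w'$. Thus all four words have length $j$. ∎

## 4 The Climb

Theorem 7 turns the schedule into a program that enforces a doubly exponential *ratio* between two variables. Theorem 8 converts this ratio into a doubly exponential *threshold*. Theorem 9 uses the threshold to simulate clocked machines, and Theorem 10 shows that these can simulate exponential space.

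The first program can deviate from its intended run in many ways. What matters is that one linear inequality survives all deviations.

**Theorem 7.** *In time polynomial in $m$, one can construct a program $\mathsf{Ratio}$ and guards such that:*

**(a)** *every non-negative point with $x\le u+y$ is permitted;*

**(b)** *every run from $\mathbf 0$ that ends with $y$ an integer ends with $y=0$ and $Tu\le z+\frac23Tx$;*

**(c)** *for some integer $U\ge T$, there is a run from $\mathbf 0$ to $(U,0,TU,0)$.*

*Proof.* Put
$$q=2u+z-x,\qquad s=u+z,$$
so that $z=s-u$ and $x=u+s-q$. Call $\mathbf v=(q,s)\in\mathbb Q^2$ the *position*. Then $(\mathbf v,u,y)$ is a coordinate system. We write $\langle\mathbf e,\alpha,\eta\rangle$ for the label that adds $\mathbf e$ to the position, $\alpha$ to $u$ and $\eta$ to $y$.

*Construction.* Take the schedule of Lemma 5. We define *charts* $(q_i,s_i)$ for $0\le i\le M$, each a basis of the linear forms in the position. The last chart is $(q_M,s_M)=(q,s)$. The table relates chart $i$ to chart $i-1$, and also defines a vector $\mathbf e_i\in\mathbb Q^2$ and a number $k_i$.

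| step $i$ | $q_i$ | $s_i$ | $(q_{i-1}(\mathbf e_i),\,s_{i-1}(\mathbf e_i))$ | $k_i$ |
|---|---|---|---|---|
| affine, $r\mapsto ar+b$ | $aq_{i-1}+bs_{i-1}$ | $s_{i-1}$ | $(0,0)$ | $0$ |
| bend | $\frac12(q_{i-1}-2s_{i-1})$ | $\frac12(3s_{i-1}-q_{i-1})$ | $(4,0)$ | $1$ |
| shrink by $k$ | $q_{i-1}$ | $s_{i-1}$ | $(0,2)$ | $k$ |
| stretch by $k$ | $q_{i-1}$ | $s_{i-1}$ | $(0,-1)$ | $k$ |

The changes of chart come from a fixed finite set of invertible matrices. So all charts and vectors can be computed backwards and have $O(m)$ bits. Define also $\mathbf e_0$ by $q_0(\mathbf e_0)=0$ and $s_0(\mathbf e_0)=1$.

Let $\Lambda$ be the least common denominator of the numbers $s_i(\mathbf e_j)$ and $s_i(1,0)$, and put $f_i=\Lambda(s_i-u)$. Write each $f_i$ in the variables $u,x,z$. Let $C$ be the least positive integer that bounds the absolute values of the coefficients of $x$. The guards are
$$f_i+Cy\qquad(0\le i\le M).$$

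Put $\varepsilon_i=F_m^{\,i-1-M}/C$ for $1\le i\le M+1$. Since all $k_j<F_m$,
$$\sum_{j<i}k_j\varepsilon_j<\varepsilon_i\le 1/C .\tag{1}$$
The program is
$$
\begin{aligned}
\mathsf{Push}_i&=\langle\mathbf 0,0,-\varepsilon_i\rangle\ \langle\mathbf 0,1,0\rangle^*\ \langle\mathbf e_i,-2,0\rangle^*,\\
\mathsf{Block}_i&=\langle\mathbf 0,0,k_i\varepsilon_i\rangle\ \mathsf{Push}_i^*,\\
\mathsf{Ratio}&=\langle\mathbf e_0,0,0\rangle^*\ \mathsf{Block}_1\cdots\mathsf{Block}_M\ \langle\mathbf 0,1,0\rangle^*\ \langle(1,0),-1,0\rangle^* .
\end{aligned}
$$

*Proof of (b).* By (1), we have $Cy<1$ throughout the run. Each $f_i$ is an integer on every label, so the guards give $f_i\ge0$. Thus, at all times,
$$0\le u\le s_i\qquad\text{for all }i.\tag{2}$$

By (1) and $y\ge0$, block $i$ performs at most $k_i$ pushes. The final value of $y$ is an integer in $[0,1)$, so it is 0. Hence block $i$ performs exactly $k_i$ pushes.

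If a push of block $i$ starts at position $\mathbf v$, then by (2) it adds $\mathbf e_i$ at most $s_{i-1}(\mathbf v)/2$ times. We claim that the position after block $i$ satisfies
$$q_i\le r_is_i .\tag{3}$$
For $i=0$, meaning after the initial loop, both sides are zero. For the induction step, write $r=r_{i-1}$.

- An affine step leaves the position unchanged, and (3) follows since $a>0$.
- A bend preserves $s_{i-1}$ and raises $q_{i-1}$ by at most $2s_{i-1}$. So afterwards $q_{i-1}-2s_{i-1}\le rs_{i-1}$. In the new chart this reads $q_i\le r(q_i+s_i)$, which is (3) because $r<1$.
- A shrink preserves $q_i$ and multiplies $s_i$ by at most $2^k$. This gives (3) because $r<0$.
- A stretch preserves $q_i$ and multiplies $s_i$ by at least $2^{-k}$. This gives (3) because $r>0$.

After block $M$ we therefore have $q\le s/(X_m-1)$. The next loop ends with $u\le s$, and the last loop preserves $q+u$ and $s$. So at the end
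$$2u-x\;=\;q+u-s\;\le\;\frac{s}{X_m-1}\;=\;\frac{u+z}{X_m-1}.\tag{4}$$
This rearranges to $Tu\le z+(X_m-1)x$, and $X_m-1\le\frac23T$.

*The intended word.* Repeat the initial loop $N>0$ times. In block $i$ perform $k_i$ pushes, each raising $u$ from 0 to the current value of $s_{i-1}$ and then returning it to 0. After block $M$, raise $u$ to $s$ and repeat the last loop until $x=0$, which takes $s-q/2$ repetitions.

Along this word, (3) and (4) hold with equality. The current $s_i$ stays positive, since a bend multiplies it by $(1-r)/2$. The word ends at $(U,0,TU,0)$, where $U$ is half the value of $q$ after block $M$. The number $U$ and all counts of single-label loops are fixed positive rational multiples of $N$. Choose $N$ so that they are integers and $U\ge T$.

It remains to prove (a), and to show that the intended word visits only permitted points.

*The guards do not obstruct each other.* Let $b_1<\dots<b_L$ be the indices of the bends, and put $b_0=0$ and $b_{L+1}=M+1$. For $0\le j\le L$, *stage $j$* consists of the charts $i$ with $b_j\le i<b_{j+1}$. The pushes of block $i$ belong to the stage of chart $i-1$.

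All charts of stage $j$ have the same form $s_i$, which we call $t_j$. Their *slopes* $q_i/t_j$ are strictly increasing affine functions of one another.

For $1\le j\le L$, put $\sigma_j=t_{j-1}-t_j$. With $b=b_j$, the table gives
$$\sigma_j=\tfrac12(q_{b-1}-s_{b-1})=2q_b+s_b .\tag{5}$$
So $\sigma_j/t_j$ and $\sigma_{j+1}/t_j$, where defined, are strictly increasing affine functions of any slope of stage $j$.

The *rests* of stage $j$ are the positions at which its pushes start in the intended word. The position after block $M$ also counts as a rest of stage $L$. We make three observations about that word.

- Every push increases the slopes of its stage, by the sign conditions on schedules.
- For $j\geq1$, stage $j$ starts just after the push of the bend $b=b_j$. There $q_{b-1}=(r_{b-1}+2)s_{b-1}>s_{b-1}$, so $\sigma_j>0$ by (5).
- For $j<L$, the last push of stage $j$ is that of the bend $b=b_{j+1}$. It starts with $q_{b-1}=r_{b-1}s_{b-1}<s_{b-1}$, so $\sigma_{j+1}<0$ there.

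Hence every rest of stage $j$ satisfies
$$t_j>0,\qquad \sigma_j\ge0\ \text{ if }j\ge1,\qquad\sigma_{j+1}\le0\ \text{ if }j<L.\tag{6}$$

For $0<j<L$, there is an identity of linear forms
$$\sigma_{j+1}=\lambda_j\sigma_j-\mu_jt_j\qquad\text{with }\lambda_j>0 .$$
Evaluating it at a rest of stage $j$ shows that $\mu_j\ge0$. So, for $0<j<L$ and at any position whatever:

- if $t_j\ge0$ and $\sigma_j\le0$, then $\sigma_{j+1}\le0$, that is, $t_{j+1}\ge t_j$;
- if $t_j\ge0$ and $\sigma_{j+1}\ge0$, then $\sigma_j\ge0$, that is, $t_{j-1}\ge t_j$.

Apply these implications repeatedly, starting from (6). It follows that *at a rest of stage $j$, the value $t_j$ is the least of $t_0,\dots,t_L$*. It also follows that $\sigma_L\le0$ there if $j<L$.

Write $\sigma_L=\gamma(q-\theta s)$ with $\gamma>0$. The final rest has $q/s=r_M$ and $\sigma_L\ge0$, so $\theta\le r_M<1$. Rests of stage $L$ have $q/s\le r_M$, and earlier rests have $q/s\le\theta$. Thus $q\le s$ at every rest.

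*Proof of (a).* Consider a non-negative point, first with $x\le u$. Then $q\ge s\ge0$, so $\sigma_L\ge0$. The second implication above gives $t_j\ge t_L=s\ge u$ for all $j$. Hence all $f_i$ are non-negative.

If only $x\le u+y$, then lowering $x$ by at most $y$ brings us to the previous case. So $f_i\ge-Cy$, as required.

*Proof of (c).* By convexity, it suffices to check the points between loops of the intended word. The origin and the last point are permitted by (a).

Every other such point has $y\ge0$, has a rest of some stage $j$ as its position, and has $u\in\{0,t_j\}$. Since $t_j$ is least, all $f_i$ are non-negative, and so is $z=s-u$. Finally, $x=u+s-q\ge0$ because $q\le s$. ∎

These guards are used for all programs from now on. The next program can remove $z$ only in rounds that each remove at most the initial value of $u$, and it counts the rounds in $x$. Let $\mathsf{Count}$ be
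$$\big([u-1,y+1]^*\,[y-1,u+1,z-1]^*\,[x+1]\big)^*\ [u-1]^*\ [u-1,x-1,y+1]^* .$$

**Theorem 8.** *The program $\mathsf{Ratio}\ \mathsf{Count}$ has a run from $\mathbf 0$ to $(0,0,0,T)$. Every run of it from $\mathbf 0$ that ends with $y$ an integer ends with*
$$y\le3\tau\qquad\text{or}\qquad y+\tau\ge T .$$

*Proof.* From the point $(U,0,TU,0)$ of Theorem 7(c), perform $T$ complete rounds to reach $(U,T,0,0)$. Lower $u$ to $T$, and repeat the last loop $T$ times. All points visited satisfy $x\le u+y$, so they are permitted.

Now take any run as in the statement. The labels of $\mathsf{Count}$ are integral, so Theorem 7(b) applies to the point $(u_0,x_0,z_0,0)$ reached by $\mathsf{Ratio}$. Let $k$ be the number of rounds, let $(u,x,z,y)$ be the final point, and put $J=x+y$.

No label of $\mathsf{Count}$ increases $u+y$. So each round lowers $z$ by at most $u_0$. Also, whatever the last loop takes from $x$ it adds to $y$. Therefore
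$$y\le u_0,\qquad z_0\le z+ku_0,\qquad x_0+k\le J .$$

If $J\ge T$, the second alternative holds. Otherwise $k\le J<T$, and Theorem 7(b) gives
$$(T-k)\,u_0\ \le\ z+\tfrac23\,T\,(J-k)\ \le\ z+\tfrac23\,(T-k)\,J .$$
Since $T-k\ge1$, we obtain $y\le u_0\le z+\frac23(x+y)$. Hence $y\le3z+2x\le3\tau$. ∎

The rest of the program never increases $p$, which rules out the first alternative. The second alternative is exactly what Lemma 2 needs.

**Theorem 9.** *Given a clocked machine $\mathcal A$, one can construct in time polynomial in $m$ and the size of $\mathcal A$ a program with guards that has a run from $\mathbf 0$ to the permitted point $(\kappa,0,1,3\kappa+4)$ iff $\mathcal A$ accepts at $H$.*

*Proof.* Obtain $\mathsf{Sim}$ from $\mathcal A$ by letting transfers leave $y$ unchanged and replacing each $Z_i^j$ by $\mathsf{Test}_i^j$. The program is
$$\mathsf{Ratio}\ \ \mathsf{Count}\ \ [z+2,y+6]\ \ \mathsf{Sim}\ \ \mathsf{Cap}.$$
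The target has $p=1$, and it is permitted by Theorem 7(a).

Suppose a run reaches the target. Let $y_0$ and $\tau_0$ be the values of $y$ and $\tau$ after $\mathsf{Count}$. All later labels are integral, so $y_0$ is an integer. None of them increases $p$, so $y_0>3\tau_0$. Theorem 8 therefore gives $y_0\ge T-\tau_0$. At the start of $\mathsf{Sim}$,
$$\Phi=y_0-3\tau_0+(\tau_0+2)^2\ \ge\ T+4+\tau_0^2\ =\ H^2+1+\tau_0^2 .$$

By Lemma 3, at the end of $\mathsf{Sim}$ we have $p=1$ and $\tau\le H$, so $\Phi\le H^2+1$. Transfers preserve $\Phi$, and by Lemma 2 no test gadget lowers it.

Consequently $\tau_0=0$, every test gadget preserves $\Phi$, and the total at the end of $\mathsf{Sim}$ is $H$. So $\mathsf{Sim}$ starts with $(u,x,z)=(0,0,2)$, and by Lemma 2 it follows a computation of $\mathcal A$. Thus $\mathcal A$ accepts at $H$.

Conversely, suppose $\mathcal A$ accepts at $H$. By Theorem 8 we can enter $\mathsf{Sim}$ at $(0,0,2,T+6)$, where $\Phi=H^2+1$. Follow the accepting computation using Lemma 2. It ends with $\tau=H$ and hence $p=1$, and Lemma 3 then leads to the target. Since $p$ never increases, $p\ge1$ at every point of $\mathsf{Sim}$ and $\mathsf{Cap}$. So $y>3\tau\ge x$ there, and these points are permitted. ∎

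It remains to program the clocked machine. Quadratic pairs were applied in [3, 5] with an additional counter. Here the sum of the three counters is dictated by the clock, which leaves room for only one register. We compensate by using the clock itself as a source of guesses.

**Theorem 10.** *The following problem is EXPSPACE-hard: given $m$ in unary and a clocked machine $\mathcal A$ with transfers in binary, does $\mathcal A$ accept at $H$?*

*Proof.* By padding, some EXPSPACE-complete language is decided by a deterministic one-tape Turing machine that uses only the first $2^n$ cells on inputs of length $n$. We may assume that its initial state is not accepting. For a suitable constant $\beta$, write its configurations as proper words, with one letter per cell followed by $\#$.

Given an input of length $n$, we can construct in polynomial time:

- an automaton $I$ for the initial configuration with any number of trailing blanks;
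- an automaton $A$ for the accepting configurations, and an automaton $W$ for all proper words;
- an automaton $S$ that reads two proper words of equal length in parallel, and checks that the second is the successor configuration of the first.

A *trace* is a sequence $w_0,\dots,w_t$ with $t\ge1$, $w_0\in I$, $w_t\in A$ and $(w_{j-1},w_j)\in S$ for $1\le j\le t$. If a trace exists, the input is accepted. If the input is accepted, there is a trace whose words have length $\ell=2^n+1$, with $t<\beta^\ell$.

Choose the least admissible $m$ with $\kappa\ge10\beta\ell$, so that $m=O(n)$. Let $G$ be the least power of two with $G\ge8\kappa$. Then
$$G>4\kappa+15\qquad\text{and}\qquad G\,\beta^{3\ell+2}\le2^{\kappa/2}\cdot2^{\kappa/2}=H .\tag{7}$$

*Register operations.* Between operations the counters have the form $(\rho,0,\tau-\rho)$, and we call $\rho$ the *register*. Define
$$
\begin{aligned}
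\mathsf{wait}&=(Z_2^3)^*,\\
\mathsf{clear}&=(-1,0,1)^*\,Z_1^3,\\
\mathsf{div}(\delta,b)&=(-\delta,0,\delta)\,(-b,1,b-1)^*\,Z_1^3\,(1,-1,0)^*\,Z_2^3,\\
\mathsf{read}&=(-1,G,1-G)^*\,Z_1^3\ E\ (1,G-1,-G)^*\,Z_3^2\,(0,-1,1)^*\,Z_2^3 .
\end{aligned}
$$
Here $E$ consists of one optional transfer $(0,2^j,-2^j)$ for each $2^j<G$. It can therefore move any amount less than $G$ from $c_3$ to $c_2$. Let $\mathsf{read}_0$ be $\mathsf{read}$ without $E$.

These operations act as follows.

- $\mathsf{wait}$ advances the clock by any amount, and $\mathsf{clear}$ sets $\rho$ to 0.
- $\mathsf{div}(\delta,b)$ replaces $\rho$ by $(\rho-\delta)/b$. It can be completed iff this is a non-negative integer.
- After the first test of $\mathsf{read}$, the counters are $(0,G\rho,\tau-G\rho)$. We call this value of $\tau$ the *sample*. The operation replaces $\rho$ by $\lfloor\tau/G\rfloor-\rho$, and can be completed whenever $G\rho$ is at most the total at its start.
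- $\mathsf{read}_0$ does the same, but also requires the sample to be divisible by $G$.

For an automaton $B$ over the digits $1,\dots,D-1$, obtain $\mathsf{scan}(B)$ by replacing each digit $\delta$ with $\mathsf{div}(\delta,D)$. It can be completed iff the register shows a word accepted by $B$. Let $S'$ be $S$ with each pair of letters $(a,b)$ replaced by the digit $\beta b-a$.

*The machine.* Put
$$
\begin{aligned}
\mathsf{round}(B,B')={}&\mathsf{wait}\ \ \mathsf{read}_0\ \ \mathsf{scan}(B)\ \ \mathsf{clear}\\
&\mathsf{read}\ \ \mathsf{div}(0,\beta)\ \ \mathsf{scan}(B')\ \ \mathsf{clear}\\
&\mathsf{read}\ \ \mathsf{div}(0,\beta).
\end{aligned}
$$
With $O$ accepting only the empty word, let
$$\mathcal A=\mathsf{round}(O,I)\ \ \mathsf{round}(S',W)^*\ \ \mathsf{round}(S',A)\ \ \mathsf{wait}.$$
This machine has size polynomial in $n$.

*Soundness.* Suppose $\mathcal A$ accepts at $H$, so that the register never exceeds $2^\kappa$. A scan of $j\geq1$ non-zero digits needs $\rho\ge D^{j-1}$, so $j\le\kappa$. A round therefore performs at most $4\kappa+14<G$ tests after its first sample.

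That sample is divisible by $G$. Hence all three samples of the round have the same quotient $\lfloor\tau/G\rfloor$. Because $\mathsf{div}(0,\beta)$ succeeds, this quotient is $\beta h$ for an integer $h$, and the round ends with $h$ in the register.

Let $h_0,\dots,h_t$ be these numbers for the successive rounds. By the second scans, each $h_j$ shows a proper word $w_j$, with $w_0\in I$ and $w_t\in A$. For $j\ge1$, the first scan of round $j$ is applied to $\beta h_j-h_{j-1}$. Lemma 6 then gives $(w_{j-1},w_j)\in S$. So $w_0,\dots,w_t$ is a trace.

*Completeness.* Take a trace with words of length $\ell$ and $t<\beta^\ell$. Let $h_j$ be the number in $[(j+1)D^\ell,(j+2)D^\ell)$ that shows $w_j$. In round $j$, wait so that the first sample is $G\beta h_j$. These values increase by at least $G$ from round to round, so by (7) none of them is missed.

In round $j\geq1$, the operation $\mathsf{read}_0$ starts with register $h_{j-1}$ and total at least $G\beta h_{j-1}$. All other reads start with register 0. So every read can be completed. The scans succeed because we follow a trace.

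After the last round, the total is at most
$$G\beta(h_t+1)\le G\beta(t+2)D^\ell\le G\beta^{3\ell+2}\le H .$$
The final $\mathsf{wait}$ brings it to exactly $H$. ∎

## 5 Summit: Geometric Dimension Four

**Theorem 11.** *Reachability is EXPSPACE-hard for binary VASS whose labels span at most four dimensions, and hence for binary VASS of geometric dimension at most 4.*

*Proof.* Compose the polynomial-time reductions of Theorem 10, Theorem 9 and Lemma 1. Every cycle effect lies in the span of the labels. ∎

The matching upper bound is the following result, quoted from the preprint of Wang and Tan.

**Theorem 12** ([10])**.** *Reachability is in EXPSPACE for binary VASS with arbitrarily many counters whose cycle effects span at most four dimensions.*

**Corollary 13.** *Reachability for binary VASS of geometric dimension at most 4 is EXPSPACE-complete.*

By Lemma 1 and Theorems 9, 10 and 12, the same holds for automata with four integer counters that must stay in a polyhedral cone, given as part of the input, inside the non-negative orthant.

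## 6 Conclusion

Geometric dimension 4 is where binary VASS reachability passes from PSPACE to EXPSPACE. Does the same jump occur with only four counters? Our reduction needs guards in one place, namely to enforce Theorem 7(b). A polynomial-time construction of a program without guards that satisfies parts (b) and (c) of that theorem would therefore answer the question positively.

The unary case is also left open. We used binary numbers to separate the budgets of the blocks in (1), and we do not know how to do so with small updates in four dimensions.
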